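\documentclass[leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\B}{\mathrm{B}}
\newcommand{\C}{\mathrm{C}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\VN}{\mathrm{VN}}
\newcommand{\CB}{\mathrm{CB}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\Mdec}{\mathfrak{M}^{\infty,\dec}}
\newcommand{\Mcb}{\mathfrak{M}^{\infty,\cb}}
\newcommand{\ot}{\otimes}
\newcommand{\otvn}{\mathbin{\overline{\otimes}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\Bnorm}[1]{\Big\Vert#1\Big\Vert}
\renewcommand{\d}{\,\mathrm{d}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
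\numberwithin{equation}{section}

\title{\bfseries Decomposable Fourier Multipliers and Inner Amenability:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arhancet and Kriegler proved that, for a second-countable unimodular inner amenable locally compact group $G$, the symbols of the decomposable Fourier multipliers on $\VN(G)$ are exactly the elements of the Fourier--Stieltjes algebra $\B(G)$. We give a short elementary proof, which applies to every inner amenable group and shows that the identification is isometric. Independently of this, we give direct proofs of their complementation theorems. On noncommutative $\L^p$-spaces we obtain compatible contractive projections for every unimodular amenable group, without Lie theory. Finally, we prove the converse of their theorem, which they had conjectured, and we deduce their characterization of amenability.
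\end{abstract}

\noindent{\small 2020 \textit{Mathematics subject classification:} 43A07, 43A22, 46L07, 46L51.}

\tableofcontents

\section{Introduction}

\subsection{Context and motivation}

Let $G$ be a locally compact group, with left regular representation $\lambda$ and von Neumann algebra $\VN(G)=\lambda(G)''$. Eymard's Fourier--Stieltjes algebra $\B(G)$ \cite{Eym64} consists of the coefficients $\varphi=\la\pi(\cdot)h,h'\ra$ of continuous unitary representations of $G$. It is normed by the infimum of $\norm{h}\norm{h'}$. A Fourier multiplier is a weak* continuous operator $M_\varphi$ on $\VN(G)$ such that $M_\varphi(\lambda_s)=\varphi(s)\lambda_s$ for all $s\in G$. Its symbol $\varphi$ is continuous, since $\varphi(s)=\la M_\varphi(\lambda_s)\xi,\lambda_s\xi\ra$ for any unit vector $\xi$. We identify multipliers with their symbols.

Following Haagerup \cite{Haa85}, an operator $T$ on $\VN(G)$ is decomposable if it is the corner $\Phi_{12}$ of a completely positive map of the form
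\begin{equation}\label{eq-Phi}
\Phi\colon \M_2(\VN(G))\to\M_2(\VN(G)),\qquad [x_{ab}]\mapsto[\Phi_{ab}(x_{ab})].
\end{equation}
Equivalently, $T$ is a linear combination of completely positive maps. The norm $\norm{T}_\dec$ is the infimum of $\max\{\norm{\Phi_{11}},\norm{\Phi_{22}}\}$. We write $\Mdec(G)$ and $\Mcb(G)$ for the spaces of decomposable and of completely bounded Fourier multipliers.

The group $G$ is inner amenable if $\L^\infty(G)$ has a state invariant under conjugation. Amenable groups and discrete groups are examples. The main theorem of Arhancet and Kriegler \cite[Theorem 1.5]{ArK22} states that $\B(G)=\Mdec(G)$ if $G$ is inner amenable, second-countable and unimodular. For discrete groups they also obtain equality of the norms \cite[Theorem 1.1]{ArK22}. Our purpose is to give a short proof of the following statement, which contains both results.

\begin{thm}\label{thm-main}
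Let $G$ be an inner amenable locally compact group. Then $\B(G)=\Mdec(G)$, and $\norm{\varphi}_{\B(G)}=\norm{M_\varphi}_\dec$ for every $\varphi$ in this space.
\end{thm}

The difficulty is that the completely positive maps in a decomposition of $M_\varphi$ need not be multipliers. In \cite{ArK22} they are turned into multipliers by a projection. Its construction uses inner F\o{}lner sets, the Plancherel trace, measurable Schur multipliers, two successive weak* limits and the Bo\.zejko--Fendler theorem.

We avoid projections altogether. Let $\rho$ be the right regular representation and let $(\xi_j)$ be a net of unit vectors which is asymptotically invariant under conjugation. To any bounded operator $T$ on $\VN(G)$ we attach the function
\begin{equation}\label{eq-symbol}
\varphi_T(s)=\lim_j\,\la T(\lambda_s)\rho_s\xi_j,\xi_j\ra,\qquad s\in G,
\end{equation}
where the limit is taken pointwise along an ultrafilter. This formula returns the symbol of a multiplier, and it sends completely positive maps to positive definite functions. We make no attempt to show that these functions are continuous, or even measurable. Only their linear combination $\varphi$ matters, and it is continuous from the start. By a lemma of Eymard, it then belongs to $\B(G)$.

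The idea of averaging an operator into a multiplier is due to Haagerup \cite{Haa16} in the discrete case. Apart from \cite{ArK22}, the closest earlier work is the averaging with asymptotically central vectors of Ruan and Xu \cite{RuX97}, Crann and Tanko \cite[Theorem 3.4]{CrT17} and Crann \cite[Section 4]{Cra19}. It produces a left inverse of the coproduct which is a module map, from vectors that are asymptotically invariant uniformly on compact sets. Our proof of Theorem \ref{thm-main} needs neither this map nor this uniformity, and it does not require the maps $\Phi_{ab}$ to be weak* continuous.

The projection of \cite{ArK22} has its own interest. The group $G$ is said there to have property $(\kappa_\infty)$ if there is a bounded projection, preserving complete positivity, from the space $\CB_{\mathrm{w}^*}(\VN(G))$ of weak* continuous completely bounded operators onto $\Mcb(G)$. We recover it by reading the limit \eqref{eq-symbol} in the weak* topology of $\L^\infty(G)$. This part is a direct adaptation of the averaging just mentioned.

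\begin{thm}\label{thm-proj}
Every inner amenable locally compact group has property $(\kappa_\infty)$, with a contractive projection.
\end{thm}

For second-countable unimodular amenable groups, \cite[Theorems 1.9 and 1.10]{ArK22} give similar projections on noncommutative $\L^p$-spaces. They are bounded and compatible if $G$ is finite-dimensional, by an argument resting on the solution of Hilbert's fifth problem. In general, a contractive projection is obtained for each rational $p\in(1,\infty)$ separately. Replacing structure theory by a level set argument, we obtain all these properties at once.

\begin{thm}\label{thm-Lp}
Let $G$ be a unimodular amenable locally compact group. For each $1\leq p\leq\infty$ there is a contractive projection $P^p$, preserving complete positivity, from $\CB(\L^p(\VN(G)))$ (from $\CB_{\mathrm{w}^*}(\VN(G))$ if $p=\infty$) onto the subspace of Fourier multipliers. If $T$ acts on $\L^p$, if $T'$ acts on $\L^r$, and if they agree on $\L^p\cap\L^r$, then $P^p(T)$ and $P^r(T')$ have the same symbol.
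\end{thm}

In the terminology of \cite{ArK22,ArK23}, such a group has property $(\kappa)$ with $\kappa(G)=1$.

Finally, we show that the converse of Theorem \ref{thm-main} holds. This proves the first part of \cite[Conjecture 1.4]{ArK22}.

\begin{thm}\label{thm-equiv}
For a locally compact group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is inner amenable.
\item $G$ has property $(\kappa_\infty)$.
\item $\B(G)=\Mdec(G)$.
\end{enumerate}
\end{thm}

The characterization of amenability of \cite[Theorem 1.7]{ArK22} follows for all locally compact groups (Corollary \ref{cor-amen}). The original proof invokes an unpublished result of Ruan, quoted in \cite[p.~54]{Pis01}, which we do not need.

\subsection{Structure of the paper}

Section \ref{sec-main} contains the whole proof of Theorem \ref{thm-main}, and a reader interested only in this theorem can stop there. Theorem \ref{thm-proj} is proved in Section \ref{sec-infty}, and Theorem \ref{thm-Lp} in Sections \ref{sec-Lp-prelim}--\ref{sec-Lp-end}. Section \ref{sec-final} deals with Theorem \ref{thm-equiv} and with amenability. No result of \cite{ArK22} is used.

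\section{Decomposable multipliers of inner amenable groups}\label{sec-main}

\subsection{Preliminaries}

We fix a left Haar measure on $G$, with modular function $\Delta$. Inner products are linear in the first variable. We have $(\lambda_s\xi)(t)=\xi(s^{-1}t)$, $(\rho_s\xi)(t)=\Delta(s)^{1/2}\xi(ts)$ and $\VN(G)=\rho(G)'$. Conjugation acts unitarily on $\L^2(G)$ and isometrically on $\L^1(G)$ by
\[
\gamma_s=\lambda_s\rho_s\qquad\text{and}\qquad(\beta_sf)(t)=\Delta(s)f(s^{-1}ts).
\]
A \emph{density} is a nonnegative function of integral $1$. Ultrafilters on directed sets are assumed to contain the final segments. The three lemmas below are classical, and we include their proofs.

\paragraph{Asymptotically central vectors}
The first lemma is Day's convexity argument, see \cite[Proposition 1]{LoR87}.

\begin{lemma}\label{lem-Day}
The group $G$ is inner amenable if and only if there is a net $(\xi_j)$ of unit vectors of $\L^2(G)$ such that $\norm{\gamma_s\xi_j-\xi_j}_2\to0$ for each $s\in G$.
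\end{lemma}

\begin{proof}
An invariant state is a weak* limit of densities $f_j$, and then $\beta_sf_j-f_j\to0$ weakly for each $s$. By Mazur's theorem in $\L^1(G)^S$, for $S\subset G$ finite, we can pass to convex combinations and assume that the convergence holds in norm. Put $\xi_j=f_j^{1/2}$ and note that $\norm{\gamma_s\xi_j-\xi_j}_2^2\leq\norm{\beta_sf_j-f_j}_1$. Conversely, the densities $f_j=|\xi_j|^2$ satisfy $\norm{\beta_sf_j-f_j}_1\leq2\norm{\gamma_s\xi_j-\xi_j}_2$, so they cluster at an invariant state.
\end{proof}

\paragraph{Automatic continuity}
The second lemma is due to Eymard \cite[(2.24)]{Eym64}.

\begin{lemma}\label{lem-Eymard}
Let $\pi$ be a unitary representation of $G$, not assumed continuous. If the function $\varphi=\la\pi(\cdot)h,h'\ra$ is continuous, then $\varphi\in\B(G)$ and $\norm{\varphi}_{\B(G)}\leq\norm{h}\norm{h'}$.
\end{lemma}

\begin{proof}
Replace $h'$ by its projection onto the closed span of $\pi(G)h$. Then replace $h$ by its projection onto the closed span $H$ of $\pi(G)h'$. This does not change $\varphi$ or increase the norms, and both vectors are now cyclic for $\pi|_H$. For $a,b\in G$, the function $s\mapsto\la\pi(s)\pi(a)h,\pi(b)h'\ra=\varphi(b^{-1}sa)$ is continuous. By density, $\pi|_H$ is continuous.
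\end{proof}

\paragraph{Fell's absorption principle}
Let $\pi$ be a continuous unitary representation of $G$ on $H$. Conjugating $x\ot1$ by the unitary of $\L^2(G,H)$ which multiplies by $t\mapsto\pi(t)$, we get a normal $*$-homomorphism
\[
\Gamma_\pi\colon\VN(G)\to\VN(G)\otvn\mathcal{B}(H),\qquad\lambda_s\mapsto\lambda_s\ot\pi(s).
\]

\begin{lemma}\label{lem-Fell}
Let $V_1,V_2\colon\L^2(G)\to\L^2(G)\ot H$ be bounded operators with $V_a\rho_s=(\rho_s\ot1)V_a$ for all $s$. Then $V_1^*\Gamma_\pi(\cdot)V_2$ is a weak* continuous operator on $\VN(G)$, of decomposable norm at most $\max_a\norm{V_a^*V_a}$. In particular, $\B(G)\subset\Mdec(G)$ contractively.
\end{lemma}

\begin{proof}
The maps $\Phi_{ab}=V_a^*\Gamma_\pi(\cdot)V_b$ take their values in $\rho(G)'=\VN(G)$, and they form a completely positive map \eqref{eq-Phi}. If $\varphi=\la\pi(\cdot)h_2,h_1\ra$ with $\norm{h_1}=\norm{h_2}$, the choice $V_a\xi=\xi\ot h_a$ gives $\Phi_{12}=M_\varphi$.
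\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $M_\varphi=\Phi_{12}$, with $\Phi$ as in \eqref{eq-Phi}. By Lemma \ref{lem-Fell}, it suffices to show that $\varphi\in\B(G)$ with $\norm{\varphi}_{\B(G)}\leq\max_a\norm{\Phi_{aa}}$. Take $(\xi_j)$ as in Lemma \ref{lem-Day}, fix an ultrafilter on its index set, and put
\[
\varphi_{ab}(s)=\lim_j\,\la\Phi_{ab}(\lambda_s)\rho_s\xi_j,\xi_j\ra,\qquad a,b\in\{1,2\},\ s\in G.
\]
Then $\varphi_{aa}(e)\leq\norm{\Phi_{aa}}$ and $\varphi_{12}(s)=\varphi(s)\lim_j\la\gamma_s\xi_j,\xi_j\ra=\varphi(s)$.

Consider finitely many points $(a_k,s_k)\in\{1,2\}\times G$ and scalars $c_k$. Put $X_k=e_{1a_k}\ot\lambda_{s_k}\in\M_2(\VN(G))$. The matrix $[\Phi(X_k^*X_l)]_{k,l}$ is positive. Test it on the vector $(c_k\,e_{a_k}\ot\rho_{s_k}\xi_j)_k$. Since $\rho$ commutes with $\VN(G)$, we obtain
\[
0\leq\sum_{k,l}\overline{c_k}c_l\,\big\la\Phi_{a_ka_l}(\lambda_{s_k^{-1}s_l})\rho_{s_l}\xi_j,\rho_{s_k}\xi_j\big\ra
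\xrightarrow[\ j\ ]{}\sum_{k,l}\overline{c_k}c_l\,\varphi_{a_ka_l}(s_k^{-1}s_l).
\]
Hence there is a Hilbert space spanned by vectors $h_{a,s}$ such that $\la h_{b,t},h_{a,s}\ra=\varphi_{ab}(s^{-1}t)$. These inner products are invariant under left translation, so $\pi(r)h_{a,s}=h_{a,rs}$ defines a unitary representation of $G$. We have
\[
\varphi(s)=\la\pi(s)h_{2,e},h_{1,e}\ra\qquad\text{and}\qquad\norm{h_{a,e}}^2=\varphi_{aa}(e)\leq\norm{\Phi_{aa}}.
\]
Since $\varphi$ is continuous, Lemma \ref{lem-Eymard} completes the proof.
\end{proof}

\section{Projections onto completely bounded Fourier multipliers}

\subsection{The case where $G$ is inner amenable and $p=\infty$}\label{sec-infty}

We use three basic facts from De Canni\`ere and Haagerup \cite[Lemma 1.5, Propositions 1.10 and 4.2]{DCH85}.
\begin{itemize}
\item[(a)] If $T\in\CB_{\mathrm{w}^*}(\VN(G))$, then $T\ot\Id$ extends to a weak* continuous map on $\VN(G)\otvn\mathcal{B}(H)$ with the same completely bounded norm.
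\item[(b)] The closed balls of $\Mcb(G)$ are weak* compact in $\L^\infty(G)$.
\item[(c)] A multiplier $M_\varphi$ is completely positive if and only if $\varphi$ is positive definite.
\end{itemize}
The condition in (c) reads $\int\varphi\cdot(f^**f)\geq0$ for all $f\in\L^1(G)$, so it passes to the weak* limits in (b).

The following refinement of Lemma \ref{lem-Day} is known, see \cite[Proposition 1.13]{Sto04}.

\begin{lemma}\label{lem-unif}
In Lemma \ref{lem-Day}, the net can be chosen so that the convergence is uniform on compact subsets of $G$.
\end{lemma}

\begin{proof}
Take densities with $\norm{\beta_sf_j-f_j}_1\to0$ for each $s$. For $h\in\L^1(G)$ put $\beta(h)=\int h(s)\beta_s\d s$. The space $N=\{h\in\L^1(G):\norm{\beta(h)f_j}_1\to0\}$ is closed. It contains $k*\delta_s-k$ for all $k\in\L^1(G)$ and $s\in G$. By integration, it contains $k*h$ whenever $\int h=0$. Letting $k$ run through an approximate identity, we see that it contains every $h$ of integral zero.

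Fix a density $k$ and a compact set $K\subset G$. The contractions $h\mapsto\beta(h)f_j$ tend to $0$ uniformly on the compact subset $\{\delta_s*k-k:s\in K\}$ of $N$. Thus the densities $g_j=\beta(k)f_j$ satisfy $\sup_{s\in K}\norm{\beta_sg_j-g_j}_1\to0$. Take $\xi_j=g_j^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-proj}]
With $(\xi_j)$ as in Lemma \ref{lem-unif}, define isometries $U_j\colon\L^2(G)\to\L^2(G\times G)$ by $(U_j\eta)(\cdot,t)=\eta(t)\rho_t^*\xi_j$. For $x\in\VN(G)$ we have
\[
\big(U_j^*(x\ot\lambda_s)U_j\eta\big)(t)=\eta(s^{-1}t)\la x\rho_t^*\rho_s\xi_j,\rho_t^*\xi_j\ra=\la x\rho_s\xi_j,\xi_j\ra(\lambda_s\eta)(t).
\]
Therefore, if $T\in\CB_{\mathrm{w}^*}(\VN(G))$, the map $x\mapsto U_j^*(T\ot\Id)(\Gamma_\lambda(x))U_j$ is the Fourier multiplier with symbol
\[
\varphi_{T,j}(s)=\la T(\lambda_s)\rho_s\xi_j,\xi_j\ra.
\]
Its completely bounded norm is at most $\norm{T}_\cb$, and it is completely positive if $T$ is. Let $\varphi_T$ be the weak* limit of $(\varphi_{T,j})$ in $\L^\infty(G)$ along a fixed ultrafilter. By (b) and (c), $T\mapsto M_{\varphi_T}$ is a linear contraction into $\Mcb(G)$ which preserves complete positivity. If $T=M_\varphi$, then $\varphi_{T,j}(s)=\varphi(s)\la\gamma_s\xi_j,\xi_j\ra$ tends to $\varphi(s)$ boundedly and uniformly on compact sets. Hence $\varphi_T=\varphi$.
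\end{proof}

\subsection{Background on noncommutative $\L^p$-spaces}\label{sec-Lp-prelim}

Until the end of Section \ref{sec-Lp-end}, the group $G$ is unimodular. We equip $\cM=\VN(G)$ with its Plancherel trace $\tau$, write $\la x,y\ra=\tau(xy^*)$, and denote by $x\mapsto\hat x$ the inverse of the Plancherel unitary $\lambda\colon\L^2(G)\to\L^2(\cM)$. The conjugate exponent of $p$ is $p^*$. Operators on $\L^\infty(\cM)=\cM$ are assumed to be weak* continuous. By \cite[Lemma 1.7]{Pis98}, the completely bounded norm of an operator $T$ on $\L^p(\cM)$ is the supremum of the norms of $\Id\ot T$ on the spaces $\L^p(\M_n(\cM))$. It also bounds $\Id\ot T$ on $\L^p(\mathcal{B}(H)\otvn\cM)$.

Let $\mathcal{D}$ be the span of $\lambda(\C_c(G)*\C_c(G))$. A bounded operator $T$ on $\L^p(\cM)$ is the Fourier multiplier with symbol $\varphi\in\L^\infty(G)$ if
\begin{equation}\label{eq-mult}
\la Tx,y\ra=\int_G\varphi\,\hat x\,\overline{\hat y},\qquad x,y\in\mathcal{D}.
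\end{equation}
For $p=\infty$ this agrees with the earlier definition.

The identity \eqref{eq-mult} extends to all $x,y\in\L^1(\cM)\cap\cM$. Indeed, by Kaplansky's theorem for Hilbert algebras \cite[Theorem VI.1.26]{Tak03}, each element of $\L^2(\cM)\cap\cM$ is the $\L^2$-limit of a sequence in $\lambda(\C_c(G))$ which is bounded in $\cM$. Taking products, each element of $\L^1(\cM)\cap\cM$ is the $\L^1$-limit of a sequence in $\mathcal{D}$ which is bounded in $\cM$. Such a sequence converges in $\L^r(\cM)$ for all $r<\infty$, and weak* in $\cM$. We can thus pass to the limit in one variable at a time.

\subsection{Step 1: multipliers attached to a finite projection}

Let $F\subset G$ be a compact set of measure $|F|>0$ and let $q\in\cM$ be a projection with $0<\tau(q)<\infty$. Put $c=|F|\tau(q)$ and $q_{s,t}=\lambda_sq\lambda_t^*$. The map $(s,t)\mapsto q_{s,t}=(\lambda_sq)(\lambda_tq)^*$ is continuous into $\L^1(\cM)$ and bounded in $\cM$, hence continuous into $\L^r(\cM)$ for $r<\infty$. For an operator $T$ on $\L^p(\cM)$, define
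\begin{equation}\label{eq-symbol-p}
\varphi_T^{F,q}(u)=\frac1c\int_{F\cap u^{-1}F}\la Tq_{ut,t},q_{ut,t}\ra\d t,\qquad u\in G.
\end{equation}
This function is bounded by $\norm{T}$, because $\norm{q}_p\norm{q}_{p^*}=\tau(q)$ for every $p$. This equality is the reason for using a projection. The integrand is a special case of the kernels of \cite{ArK22}, and the compression to $F$ used below comes from \cite{NeR11,CaS15}.

\begin{lemma}\label{lem-step1}
Let $1<p\leq\infty$ and let $T$ be completely bounded on $\L^p(\cM)$. Then $\varphi_T^{F,q}$ is the symbol of a multiplier $S$ on $\L^p(\cM)$ with $\norm{S}_\cb\leq\norm{T}_\cb$. If $T$ is completely positive, so is $S$.
\end{lemma}

\begin{proof}
Let $\cN=\mathcal{B}(\L^2(F))\otvn\cM$, and let $W\in\cN$ be the unitary given by the function $s\mapsto\lambda_s$ on $F$. Consider the normal completely positive contraction
\[
J\colon\cM\to\cN,\qquad J(x)=W(1_Fx1_F\ot q)W^*.
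\]
The operator $\lambda(f)$ has kernel $f(st^{-1})$, so the Hilbert--Schmidt norm of $\lambda(f)1_F$ is $|F|^{1/2}\norm{f}_2$. Hence $(\mathrm{Tr}\ot\tau)(Jx)=c\,\tau(x)$ for positive $x$ of finite trace. It follows that $J$ and its matrix amplifications have norm at most $c$ on $\L^1$. By interpolation, $J$ induces completely positive maps $J_r\colon\L^r(\cM)\to\L^r(\cN)$ with $\norm{J_r}_\cb\leq c^{1/r}$. The operator
\[
S=c^{-1}(J_{p^*})^*(\Id\ot T)J_p
\]
therefore has the required norm and positivity properties.

It remains to identify $S$. For $x,y\in\mathcal{D}$, the operators $X=Jx$ and $Y=Jy$ have the $\cM$-valued kernels $X(s,t)=\hat x(st^{-1})q_{s,t}$ and $Y(s,t)=\hat y(st^{-1})q_{s,t}$. We claim that
\begin{equation}\label{eq-kernel}
\la(\Id\ot T)X,Y\ra=\iint_{F\times F}\la T(X(s,t)),Y(s,t)\ra\d s\d t.
\end{equation}
Given a finite Borel partition of $F$, let $Q$ be the projection of $\L^2(F)$ onto the functions which are constant on its cells. The kernel of $Y_Q=(Q\ot1)Y(Q\ot1)$ is obtained by averaging that of $Y$ over products of cells. With $Y_Q$ in place of $Y$, \eqref{eq-kernel} is the formula for the trace pairing of two finite matrices. As the partition is refined, $Q$ increases to $1$, so $Y_Q\to Y$ in $\L^{p^*}(\cN)$ since $p^*<\infty$. By uniform continuity, the kernels converge in $\L^\infty(F\times F,\L^{p^*}(\cM))$. This proves \eqref{eq-kernel}. The substitution $s=ut$ now gives $\la Sx,y\ra=\int\varphi_T^{F,q}\,\hat x\,\overline{\hat y}$.
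\end{proof}

\subsection{Step 2: projections concentrated near the identity}

The proof of the next lemma is the level set argument behind Cheeger's inequality, in the noncommutative form that goes back to Connes \cite[Section 1]{Con76}.

\begin{lemma}\label{lem-step2}
For each open neighbourhood $V$ of $e$ and each $\varepsilon>0$, there is a projection $q\in\cM$ with $0<\tau(q)<\infty$ and $\int_{G\setminus V}|\hat q|^2<\varepsilon\,\tau(q)$.
\end{lemma}

\begin{proof}
Choose a unit vector $\zeta\geq0$ of $\L^2(G)$ with support so small that $\psi=\la\lambda(\cdot)\zeta,\zeta\ra$ vanishes outside $V$. Then $0\leq\psi\leq1$, and $M_\psi$ is unital and completely positive. Put $E(x)=\int(1-\psi)|\hat x|^2$ for $x\in\L^2(\cM)$. It suffices to find a projection of finite trace with $E(q)<\varepsilon\tau(q)$.

If $f\in\C_c(G)$ is nonzero and has small enough support, then $x=\lambda(f)^*\lambda(f)$ satisfies $E(x)<\frac{\varepsilon^2}{2}\norm{x}_2^2$. By spectral approximation in $\L^2(\cM)$, the same inequality holds for some $x=\sum_{i=0}^na_ip_i$. Here the $p_i$ are projections with sum $1$, we have $a_0=0$, and $a_i>0$ and $\tau(p_i)<\infty$ for $i\geq1$.

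For $i\geq1$ and $k\geq0$, put $w_{ik}=\tau(p_iM_\psi(p_k))\geq0$. Then $\sum_kw_{ik}=\tau(p_i)$, and $w_{ik}=w_{ki}$ for $i,k\geq1$ by \eqref{eq-mult}. So for real numbers $b_i$ with $b_0=0$,
\[
E\Big(\sum_ib_ip_i\Big)=\sum_{i\geq1}b_i^2\tau(p_i)-\sum_{i,k\geq1}b_ib_kw_{ik}=\sum_{0\leq k<i}w_{ik}(b_i-b_k)^2.
\]
Let $q_\theta=1_{(\theta,\infty)}(x^2)$ for $\theta>0$. We have $\sum_{k<i}w_{ik}(a_i+a_k)^2\leq2\norm{x}_2^2$. The Cauchy--Schwarz inequality thus gives
\[
\int_0^\infty E(q_\theta)\d\theta=\sum_{k<i}w_{ik}|a_i^2-a_k^2|\leq\sqrt{2E(x)}\,\norm{x}_2<\varepsilon\norm{x}_2^2=\varepsilon\int_0^\infty\tau(q_\theta)\d\theta.
\]
Hence $E(q_\theta)<\varepsilon\tau(q_\theta)$ for some $\theta>0$.
\end{proof}

\subsection{Combining Steps 1 and 2}\label{sec-Lp-end}

\begin{proof}[Proof of Theorem \ref{thm-Lp}]
Consider the triples $j=(K,U,\varepsilon)$, where $K\subset G$ is compact, $U$ is an open neighbourhood of $e$ and $\varepsilon>0$. We direct them so that $K$ grows while $U$ and $\varepsilon$ shrink. Given $j$, F\o{}lner's condition provides a compact set $F$ of positive measure with $|F\cap u^{-1}F|\geq(1-\varepsilon)|F|$ for $u\in K$. Choose an open neighbourhood $V$ of $e$ with $tVt^{-1}\subset U$ for all $t\in F$, and then $q$ as in Lemma \ref{lem-step2}. Put $\varphi_{T,j}=\varphi_T^{F,q}$, and let $\varphi_T$ be the weak* limit of these functions in $\L^\infty(G)$ along a fixed ultrafilter. It depends linearly on $T$, and only on the restriction of $T$ to $\L^1(\cM)\cap\cM$. This gives the compatibility.

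We claim that $\varphi_T$ is the symbol of a multiplier $P^p(T)$ with $\norm{P^p(T)}_\cb\leq\norm{T}_\cb$, which is completely positive if $T$ is. For $1<p<\infty$, take the limit of the multipliers of Lemma \ref{lem-step1} in the weak operator topology, using the reflexivity of $\L^p(\cM)$. For $p=\infty$, use that lemma with facts (b) and (c) of Section \ref{sec-infty}. The case $p=1$ follows by taking adjoints for the pairing $\la\cdot,\cdot\ra$, since $\varphi_{T^*}=\overline{\varphi_T}$.

Finally, let $T$ be a multiplier with symbol $\varphi$. By \eqref{eq-mult},
\[
\la Tq_{ut,t},q_{ut,t}\ra=\int_G\varphi(utrt^{-1})|\hat q(r)|^2\d r.
\]
Let $\nu_j$ be the image of the probability measure $c^{-1}1_F(t)|\hat q(r)|^2\d t\d r$ under $(t,r)\mapsto trt^{-1}$. Then $\nu_j(U)\geq1-\varepsilon$ and
\[
\Big|\varphi_{T,j}(u)-\int_G\varphi(uv)\d\nu_j(v)\Big|\leq\varepsilon\norm{\varphi}_\infty,\qquad u\in K.
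\]
For $h\in\C_c(G)$, the function $v\mapsto\int h(u)\varphi(uv)\d u$ is bounded and continuous. Therefore $\int h\varphi_{T,j}\to\int h\varphi$, and $P^p(T)=T$.
\end{proof}

\section{Final remarks}\label{sec-final}

\subsection{The converse of the main theorem}

The next proposition is in the line of the theorems of Losert \cite{Los84} and Bo\.zejko \cite{Boz85}, who deduced amenability from the equality of $\B(G)$ with larger multiplier algebras. We start with a standard asymptotic orthogonality argument.

\begin{lemma}\label{lem-l1}
Suppose that $G$ is not discrete. Let $(u_j)$ be a net of continuous positive definite functions with $u_j(e)=1$, whose supports shrink to $\{e\}$. Then for all $v\in\B(G)$ and $t\in G$,
\[
\norm{v+u_j(t^{-1}\cdot)}_{\B(G)}\to\norm{v}_{\B(G)}+1.
\]
\end{lemma}

\begin{proof}
We extend the elements of $\B(G)=\C^*(G)^*$ canonically to the multiplier algebra of $\C^*(G)$, which contains $G$. The measure of the support of $u_j$ tends to $0$. So $u_j\to0$ pointwise on $\L^1(G)$, hence on $\C^*(G)$. Let $\varepsilon>0$ and choose a contraction $y\in\C^*(G)$ with $\operatorname{Re}v(y)>\norm{v}-\varepsilon$. If $0\leq b\leq1$ is far enough along an approximate unit of $\C^*(G)$, then
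\[
z=byb+(1-b)t(1-b)
\]
also satisfies $\operatorname{Re}v(z)>\norm{v}-\varepsilon$. It is a contraction, as $b^2+(1-b)^2\leq1$. Since $t^{-1}z-1\in\C^*(G)$, we have $u_j(t^{-1}z)\to1$. Evaluation at $z$ gives the lower estimate, and the upper one is the triangle inequality.
\end{proof}

\begin{prop}\label{prop-converse}
If $\B(G)=\Mdec(G)$, then $G$ is inner amenable.
\end{prop}

\begin{proof}
We can assume that $G$ is not discrete. The space $\Mdec(G)$ is closed in the Banach space of decomposable maps \cite[Proposition 1.4]{Haa85}. By Lemma \ref{lem-Fell} and the open mapping theorem, there is $C\geq1$ such that $\norm{\varphi}_{\B(G)}\leq C\norm{M_\varphi}_\dec$ for all $\varphi\in\B(G)$. Write $\alpha_s(x)=\lambda_sx\lambda_s^*$, and $\alpha_k=\int k(s)\alpha_s\d s$ for a density $k$. Let $a_1,\dots,a_n\in\VN(G)$ be positive and invertible.

\smallskip\noindent\textit{Step 1.} We show that
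\begin{equation}\label{eq-pairs}
\frac nC\leq\Bnorm{\sum_{i}\alpha_{k_i'}(a_i)}+\Bnorm{\sum_{i}\alpha_{k_i}(a_i^{-1})}
\end{equation}
whenever the $k_i$ are densities and $k_i'=\delta_{t_i}*k_i$ for some $t_i\in G$.

Let $\pi=\lambda\ot\lambda$ and $\eta_i=k_i^{1/2}\ot\zeta_i$, where the $\zeta_i\in\L^2(G)$ are unit vectors. The support of $\la\pi(\cdot)\eta_i,\eta_i\ra$ shrinks to $\{e\}$ with that of $\zeta_i$. Given $\varepsilon>0$, Lemma \ref{lem-l1} therefore allows us to choose $\zeta_1,\dots,\zeta_n$ successively so that
\[
\varphi=\sum_i\la\pi(\cdot)\eta_i,\pi(t_i)\eta_i\ra\qquad\text{satisfies}\qquad\norm{\varphi}_{\B(G)}\geq n-\varepsilon.
\]
On $\L^2(G)\ot\L^2(G\times G)=\L^2(G\times G,\L^2(G))$, let $A_i$ be the multiplication by the function $(g,g')\mapsto\alpha_g(a_i^{1/2})$. It is positive and invertible, and it commutes with each $\lambda_s\ot\pi(s)$ and each $\rho_s\ot1$. We apply Lemma \ref{lem-Fell} to $\pi^{\oplus n}$ and
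\[
V_1\xi=\big(A_i(\xi\ot\pi(t_i)\eta_i)\big)_{i\leq n},\qquad V_2\xi=\big(A_i^{-1}(\xi\ot\eta_i)\big)_{i\leq n}.
\]
The factors $A_i$ and $A_i^{-1}$ cancel, so $V_1^*\Gamma_{\pi^{\oplus n}}(\cdot)V_2=M_\varphi$. Moreover, $V_1^*V_1$ and $V_2^*V_2$ are the two sums in \eqref{eq-pairs}. Letting $\varepsilon\to0$ proves \eqref{eq-pairs}.

\smallskip\noindent\textit{Step 2.} Repeating each $a_i$ the same number of times, we see that \eqref{eq-pairs} remains true if each $(k_i',k_i)$ is a rational convex combination of pairs $(\delta_t*k,k)$. By continuity, it holds on the closed convex hull of these pairs in $\L^1(G)\times\L^1(G)$. For densities $k,h$ and $s\in G$, this hull contains
\[
\int_Gk(g)\,(\delta_{gs}*h,\ \delta_g*h)\d g=(k*\delta_s*h,\ k*h).
\]
Letting $h$ run through an approximate identity, we find that it contains $(k*\delta_s,k)$. Since $\alpha_{k*\delta_s}=\alpha_k\alpha_s$ and $\alpha_k$ is contractive, we obtain
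\begin{equation}\label{eq-points}
\frac nC\leq\Bnorm{\sum_i\alpha_{s_i}(a_i)}+\Bnorm{\sum_ia_i^{-1}},\qquad s_1,\dots,s_n\in G.
\end{equation}

\smallskip\noindent\textit{Step 3.} Let $0\leq b_i\leq1$ in $\VN(G)$. Take $R=4C$ and $a_i=Rb_i+R^{-1}(1-b_i)$. Then $a_i\leq Rb_i+R^{-1}$, and $a_i^{-1}\leq R(1-b_i)+R^{-1}$ by convexity of $t\mapsto1/t$. So \eqref{eq-points} gives
\[
\Bnorm{\sum_i\alpha_{s_i}(b_i)}+\Bnorm{\sum_i(1-b_i)}\geq\frac{n}{8C^2}.
\]
The left-hand side is the supremum, over normal states $\omega,\omega'$, of $\sum_i\big(\omega(\alpha_{s_i}(b_i))+\omega'(1-b_i)\big)$. This expression is affine and continuous in $(\omega,\omega')$. It is also affine and weak* continuous in $(b_i)$, which ranges over a weak* compact convex set. By the minimax theorem, there are normal states $\omega,\omega'$ for which its minimum over $(b_i)$ is at least $n/(9C^2)$. That is,
\[
\sum_i\Big(1-\tfrac12\norm{\omega\circ\alpha_{s_i}-\omega'}\Big)\geq\frac{n}{9C^2}.
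\]
As in \cite[Proposition 3.2]{CrT17}, we now use the standard form of $\VN(G)$ on $\L^2(G)$ \cite{Haa75}. Its positive cone is invariant under each $\gamma_s$, every normal state is the vector state $\omega_\xi$ of a unit vector $\xi$ of the cone, and $\norm{\xi-\eta}^2\leq\norm{\omega_\xi-\omega_\eta}$ for $\xi,\eta$ in the cone. Write $\omega=\omega_\xi$ and $\omega'=\omega_\eta$. Then $\omega\circ\alpha_s=\omega_{\gamma_s^*\xi}$, so the $i$-th term above is at most $\operatorname{Re}\la\gamma_{s_i}^*\xi,\eta\ra$. We conclude that
\begin{equation}\label{eq-gap}
\Bnorm{\frac1n\sum_{i=1}^n\gamma_{s_i}}\geq\frac1{9C^2},\qquad n\geq1,\ s_1,\dots,s_n\in G.
\end{equation}

\smallskip\noindent\textit{Step 4.} We finish with Kesten's argument. Let $S\subset G$ be a finite set containing $e$, and put $Y=|S|^{-1}\sum_{s\in S}\gamma_s$. The bound \eqref{eq-gap} applies to every power of $Y$, so $\norm{Y}=1$. Choose unit vectors with $\norm{Y\xi_m}\to1$. The number $\norm{Y\xi_m}^2$ is the average over $s,t\in S$ of the numbers $\operatorname{Re}\la\gamma_s\xi_m,\gamma_t\xi_m\ra\leq1$, so each of them tends to $1$. Taking $t=e$ gives $\norm{\gamma_s\xi_m-\xi_m}\to0$ for $s\in S$. By Lemma \ref{lem-Day}, $G$ is inner amenable.
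\end{proof}

\subsection{Inner amenability and amenability}

\begin{proof}[Proof of Theorem \ref{thm-equiv}]
The implications $1\Rightarrow2$ and $3\Rightarrow1$ are Theorem \ref{thm-proj} and Proposition \ref{prop-converse}. For $2\Rightarrow3$ we argue as in \cite{ArK22}. Write a decomposable multiplier $M_\varphi$ as a linear combination of completely positive maps. Taking the normal part of a map is a linear operation which preserves complete positivity and fixes $M_\varphi$, so we can assume that these maps are normal. Applying the projection, we write $M_\varphi$ as a linear combination of completely positive multipliers. By fact (c) of Section \ref{sec-infty}, $\varphi\in\B(G)$. The other inclusion is in Lemma \ref{lem-Fell}.
\end{proof}

Lau and Paterson \cite[Corollary 3.2]{LaP91} proved that a locally compact group $G$ is amenable if and only if it is inner amenable and $\VN(G)$ is injective. Combined with Theorem \ref{thm-equiv}, this gives the following result.

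\begin{cor}\label{cor-amen}
A locally compact group $G$ is amenable if and only if $\VN(G)$ is injective and $G$ has property $(\kappa_\infty)$.
\end{cor}

\end{document}
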